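\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Beu}{\mathcal S}
\newcommand{\zbar}{{\bar z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of optimal regularity]{A short proof of optimal regularity for planar mappings of exponentially integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62. Secondary 42B20.}
\keywords{Mappings of finite distortion, exponential distortion, Lipschitz truncation, Beurling transform}

\begin{document}

\begin{abstract}
Astala, Gill, Rohde and Saksman proved that a planar mapping of finite distortion with $e^{K(\cdot,f)}\in L^p_{loc}$ satisfies $|Df|^2\log^{\beta-1}(e+|Df|)\in L^1_{loc}$ for all $\beta<p$. We give a short, self-contained proof that uses no quasiconformal theory. It rests on the $L^2$-isometry of the Beurling transform, the contraction principle and one first order differential inequality. The same argument gives the area distortion estimate at the borderline exponent, and with it a conjecture of Hirviniemi, Prause and Saksman.
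\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\R^2=\C$. A map $f:\Omega\to\C$ has {\it finite distortion} when
\begin{itemize}
\item[(i)] $f\in W^{1,1}_{loc}(\Omega)$,
\item[(ii)] its Jacobian $J(\cdot,f)$ is locally integrable, and
\item[(iii)] $|Df|^2\le K\,J(\cdot,f)$ almost everywhere, for some measurable function $K:\Omega\to[1,\infty)$.
\end{itemize}
We write $K(z,f)$ for the least admissible $K$. In complex notation the operator norm is $|Df|=|f_z|+|f_\zbar|$ and the Jacobian is $|f_z|^2-|f_\zbar|^2$. Hence, almost everywhere,
\begin{equation}\label{dist}
|Df|^2=K(z,f)J(z,f),\qquad |f_z|-|f_\zbar|=\frac{|Df|}{K(z,f)}.
\end{equation}

Much of the theory of bounded distortion survives when $K$ is only exponentially integrable. This was discovered by David \cite{David}; see \cite{IM} and \cite[Chapter 20]{AIM} for later developments. The regularity that one can hope for is limited by radial maps such as
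\begin{equation}\label{example}
f_p(z)=\frac{z}{|z|}\Bigl(\sqrt{\log(1/|z|)}-1\Bigr)^{-p},\qquad |z|\ \text{small}.
\end{equation}
Iwaniec and Sbordone \cite{IS} and Iwaniec, Koskela and Martin \cite{IKM} conjectured the exact degree of regularity. In the plane it was established by Astala, Gill, Rohde and Saksman, and our aim is a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{AGRS}}]\label{main}
Let $f:\Omega\to\C$ have finite distortion, and let $p>0$. If
\begin{equation}\label{hyp}
e^{K(\cdot,f)}\in L^p_{loc}(\Omega),
\end{equation}
then for all $0<\beta<p$,
\begin{align}
|Df|^2\log^{\beta-1}(e+|Df|)&\in L^1_{loc}(\Omega),\label{concD}\\
J(\cdot,f)\log^{\beta}\bigl(e+J(\cdot,f)\bigr)&\in L^1_{loc}(\Omega).\label{concJ}
\end{align}
For each $p>0$ there is a map satisfying \eqref{hyp} for which both conclusions are false at $\beta=p$.
\end{theorem}

In particular $f\in W^{1,2}_{loc}(\Omega)$ when $p>1$. We obtain Theorem \ref{main} from the following stronger estimate, which costs no extra work.

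\begin{theorem}\label{tail}
Under the hypotheses of Theorem \ref{main}, for each compact $X\subset\Omega$ there is a constant $C$ such that
\begin{equation}\label{taileq}
\int_{X\cap\{|Df|>t\}}J(z,f)\le C\log^{-p}(e+t),\qquad t>0.
\end{equation}
\end{theorem}

The proof in \cite{AGRS} passes to a homeomorphic solution of the Beltrami equation by means of David's existence theorem and the Stoilow factorization of Iwaniec and Martin. It bounds the terms of a Neumann series using holomorphic dependence and Astala's area distortion theorem \cite{As}. It then recovers the sharp exponent by a second factorization and a second use of \cite{As}. Hirviniemi, Prause and Saksman \cite{HPS} refined that scheme to approach the borderline $\beta=p$. None of these tools is needed here. We work with the given map, and we do not even need to know that it is continuous.

Our route is closer to that of Faraco, Koskela and Zhong \cite{FKZ}. They used Lipschitz truncation to estimate the Jacobian on level sets, and obtained the range $\beta<cp$ in every dimension, with an unspecified $c>0$. To reach $c=1$ we use a level set inequality with the sharp constant, Theorem \ref{level} below.

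That inequality is not new. It expresses the quasiconvexity at the origin of an integrand found by Burkholder \cite{Bu} and \v Sver\'ak \cite{Sv}. It was conjectured in \cite{BM}, proved for Hessians by Guerra \cite{Gu}, and proved in general in the recent solution of Iwaniec's conjecture by Agazzi et al.\ \cite{Ag}. The proof in \cite{Ag} projects one coordinate of the map onto a convex set of Lipschitz functions. We give a different, short proof, in which the truncation is the fixed point of a contraction. Solving a nonlinear Beltrami equation by contraction is classical, see \cite[Chapter 8]{AIM}. Truncation by an auxiliary nonlinear problem is also the idea behind the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}. As far as we know, the particular truncation of Lemma \ref{trunc}, the deduction of Theorem \ref{main} from Theorem \ref{level}, and the estimate \eqref{taileq} are new.

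Section \ref{sec:trunc} proves the level set inequality, and Section \ref{sec:decay} turns it into a differential inequality that gives Theorem \ref{tail}. Theorem \ref{main} follows in Section \ref{sec:opt}. Section \ref{sec:border}, which is not needed for Theorem \ref{main}, records the borderline consequences, including the conjecture of \cite{HPS}.

\section{A Sharp Truncation}\label{sec:trunc}

The Beurling transform $\Beu$ is the Fourier multiplier with symbol $\bar\xi/\xi$. It is an isometry of $L^2(\C)$, it commutes with translations, and
\[
\Beu(v_\zbar)=(\Beu v)_\zbar=v_z,\qquad v\in W^{1,2}(\C).
\]
In particular $\int_\C J(z,v)=0$ for such $v$. Apart from this we use only textbook facts about Sobolev functions. We write $x_+=\max(x,0)$ and $\|\cdot\|$ for the norm of $L^2(\C)$.

We first truncate a function $w$ in such a way that the Beurling transform of the result is bounded.

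\begin{lemma}\label{trunc}
Let $w\in C_c^\infty(\C)$, $t>0$ and $0<k<1$. There is $\omega\in L^2(\C)$ such that, almost everywhere,
\[
|\Beu\omega|\le t\qquad\text{and}\qquad |w-\omega|=\bigl(|w|+k(|\Beu\omega|-t)\bigr)_+ .
\]
\end{lemma}

\begin{proof}
For $r\ge0$ let $\Pi(\zeta,r)$ be the point nearest to $\zeta$ in the closed disk of radius $r$ about the origin. Then $|\Pi(\zeta,r)|\le|\zeta|$, $\ |\zeta-\Pi(\zeta,r)|=(|\zeta|-r)_+$, and
\begin{equation}\label{lip}
|\Pi(\zeta,r)-\Pi(\zeta',r')|\le|\zeta-\zeta'|+|r-r'|.
\end{equation}
By the contraction principle in $L^2(\C)$, the equation
\[
\omega=\Pi\bigl(w,\;k(t-|\Beu\omega|)_+\bigr)
\]
has a solution. Put $u=\Beu\omega$. Both assertions follow once we show that $|u|\le t$.

Write $\Delta_a\phi=\phi(\cdot+a)-\phi$. By \eqref{lip}, $\|\Delta_a\omega\|\le\|\Delta_aw\|+k\|\Delta_a\omega\|$. Thus $\|\Delta_au\|=\|\Delta_a\omega\|=O(|a|)$, and $\omega,u\in W^{1,2}(\C)$. On the set $G=\{|u|>t\}$ we have $\omega=0$, and therefore
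\[
u_\zbar=\omega_z=0\qquad\text{almost everywhere on }G.
\]
If $u$ were continuous and vanished at infinity, the maximum principle would now show that $G$ is empty. The Sobolev version of this argument is as follows. The map $P(\zeta)=(1-t/|\zeta|)_+^2\,\zeta$ is $C^1$ with bounded derivative. It vanishes for $|\zeta|\le t$ and has positive Jacobian for $|\zeta|>t$. So $v=P\circ u\in W^{1,2}(\C)$, and by the chain rule
\[
0=\int_\C J(z,v)=\int_G J(u(z),P)\,|u_z|^2 .
\]
Hence $Du=0$ almost everywhere on $G$, and so $Dv=0$ almost everywhere in $\C$. Thus $v=0$, which means that $|u|\le t$.
\end{proof}

For a map $F$ we denote the signed singular values of $DF$ by
\begin{equation}\label{sing}
\lambda=|F_z|+|F_\zbar|,\qquad \sigma=|F_z|-|F_\zbar|,
\end{equation}
so that $\lambda=|DF|$ and $\lambda\sigma=J(\cdot,F)$.

\begin{theorem}\label{level}
For every $F\in W^{1,1}(\C)$ and $t>0$,
\begin{equation}\label{leveleq}
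\Bigl|\int_\C\sigma\min(\lambda,t)\Bigr|\le t\int_\C(\lambda-t)_+ .
\end{equation}
\end{theorem}

\begin{proof}
Since $|\sigma|\le\lambda$, both integrands are Lipschitz functions of $DF$. So we may assume that $F\in C_c^\infty(\C)$. Apply Lemma \ref{trunc} to $w=F_\zbar$, and compare
\[
M=\bigl(|F_\zbar|+k(|F_z|-t)\bigr)_+\quad\text{with}\quad
N=\bigl(|F_\zbar|+k(|\Beu\omega|-t)\bigr)_+ .
\]
By the lemma, $N=|F_\zbar-\omega|$ and $N\le|F_\zbar|$. Also
\[
|M-N|\le|F_z-\Beu\omega|=|\Beu(F_\zbar-\omega)| ,
\]
so that $\|M-N\|\le\|N\|$. Expanding the square gives
\[
\int_\C M^2\le2\int_\C MN\le2\int_\C M|F_\zbar|=\int_\C M(\lambda-\sigma).
\]
As $k\to1$ we have $M\to(\lambda-t)_+$, with $M\le\lambda$. In the limit the inequality rearranges to
\[
\int_\C\sigma(\lambda-t)_+\le t\int_\C(\lambda-t)_+ .
\]
Since $\int_\C\sigma\lambda=0$, the left side equals $-\int_\C\sigma\min(\lambda,t)$. Replacing $F$ by $\overline F$ changes the sign of $\sigma$ and completes the proof.
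\end{proof}

\section{Decay of the Tail Integrals}\label{sec:decay}

We apply Theorem \ref{level} to a cut-off of $f$. The left side of \eqref{leveleq} will control a tail integral of the Jacobian, and the right side will be controlled by the derivative of that same tail integral.

\begin{proof}[Proof of Theorem \ref{tail}]
Write $K=K(\cdot,f)$ and $J=J(\cdot,f)$. Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near $X$. Put $F=\eta f$ and $h=|f||\nabla\eta|$, and define $\lambda,\sigma$ by \eqref{sing}. Unless indicated otherwise, integrals are taken over the support of $\eta$. Constants $C$ may depend on $f$, $\eta$ and $p$, but not on $t$.

By H\"older's inequality, $|Df|=\sqrt{KJ}\in L^q_{loc}$ for all $q<2$. By Sobolev's inequality, $h\in L^q$ for all $q<\infty$. The product rule and \eqref{dist} give $\bigl|\lambda-\eta|Df|\bigr|\le h$ and $\bigl|\sigma-\eta|Df|/K\bigr|\le h$. Consequently
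\begin{equation}\label{cut}
\Bigl|\sigma-\frac\lambda K\Bigr|\le2h,\qquad \frac{\lambda^2}K\le2\eta^2J+2h^2,
\end{equation}
and the functions $h\lambda^{3/2}$, $\lambda^2/K$ and $\sigma\lambda$ are integrable.

For $s\ge1$ put $t=e^s$ and
\[
\psi(s)=\int\frac{(\lambda-t)_+^2}{K},\qquad\text{so that}\qquad
-\psi'(s)=2t\int\frac{(\lambda-t)_+}{K}.
\]
The function $\psi$ is finite, nonnegative, nonincreasing and $C^1$.

We first estimate the right side of \eqref{leveleq}, splitting the integral at the level $K=\kappa:=\frac2p(s+\sqrt s)$. The set $\{K\le\kappa\}$ contributes at most $-\frac\kappa2\psi'(s)$. Since $xe^{-px}$ decreases for $x\ge1/p$, the remaining set contributes at most
\[
t\Bigl(\int\frac{\lambda^2}K\Bigr)^{1/2}\Bigl(\int_{\{K>\kappa\}}K\Bigr)^{1/2}
\le Ct\Bigl(\kappa e^{-p\kappa}\int e^{pK}\Bigr)^{1/2}\le C\sqrt s\,e^{-\sqrt s}.
\]
Therefore
\begin{equation}\label{upper}
t\int(\lambda-t)_+\le-\frac{s+\sqrt s}{p}\,\psi'(s)+C\sqrt s\,e^{-\sqrt s}.
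\end{equation}

Since $\psi'$ is integrable on $(1,\infty)$, we have $s\psi'(s)\to0$ along some sequence $s\to\infty$. Along this sequence \eqref{leveleq}, \eqref{upper} and dominated convergence give $\int\sigma\lambda=0$. (This instance of a known identity, cf.\ \cite{Gr}, thus needs no separate proof.) Now \eqref{leveleq} yields, for every $t$,
\[
\int\sigma(\lambda-t)_+=-\int\sigma\min(\lambda,t)\le t\int(\lambda-t)_+ .
\]
By \eqref{cut} it follows that
\begin{equation}\label{lower}
\psi(s)\le\int(\sigma+2h)(\lambda-t)_+\le t\int(\lambda-t)_+\;+\;2t^{-1/2}\int h\lambda^{3/2}.
\end{equation}

Together, \eqref{upper} and \eqref{lower} give the differential inequality
\[
\psi(s)+\frac{s+\sqrt s}{p}\,\psi'(s)\le C\sqrt s\,e^{-\sqrt s},
\]
which can be written as
\[
\frac{d}{ds}\Bigl[(1+\sqrt s)^{2p}\,\psi(s)\Bigr]\le C(1+\sqrt s)^{2p-1}e^{-\sqrt s}.
\]
The right side is integrable on $(1,\infty)$, so $\psi(s)\le Cs^{-p}$.

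Finally, on $X$ we have $\lambda=|Df|$ and $\lambda^2/K=J$. Hence
\[
\int_{X\cap\{|Df|>2t\}}J\le4\psi(\log t)\le C\log^{-p}t,\qquad t\ge e.
\]
As $J\in L^1(X)$, this proves \eqref{taileq}.
\end{proof}

\section{Optimal regularity: proof of Theorem \ref{main}}\label{sec:opt}

It remains to integrate \eqref{taileq} and to check the example.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a compact set $X\subset\Omega$. Let $\nu$ be the finite measure on $X$ with density $J$, and put $Y=\log(e+|Df|)\ge1$. Theorem \ref{tail} says that
\begin{equation}\label{weak}
\nu\{Y>y\}\le Cy^{-p},\qquad y>0.
\end{equation}
Hence $\int_XJY^\beta<\infty$ for $0<\beta<p$. Since $\log(e+J)\le2Y$, this is \eqref{concJ}.

Next, for every $\beta>0$ we have
\begin{equation}\label{point}
|Df|^2Y^{\beta-1}\le\frac3p\,JY^\beta+C_\beta\,e^{pK}.
\end{equation}
Indeed, where $pK\le3Y$ we use $|Df|^2=KJ$. Elsewhere the left side is at most $e^{2Y}Y^{\beta-1}\le C_\beta e^{3Y}\le C_\beta e^{pK}$. This proves \eqref{concD}.

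For sharpness, let $\ell=\log(1/|z|)$ and $\rho=(\sqrt\ell-1)^{-p}$. Define $f_p$ by \eqref{example} on a disk about the origin so small that $\frac2p(\ell-\sqrt\ell)\ge1$ there. Set $f_p(0)=0$, and extend $f_p$ continuously to $\C$ by a constant multiple of $z$. In the disk, the tangential and radial derivatives give
\[
|Df_p|=\rho e^{\ell},\qquad K=\frac2p(\ell-\sqrt\ell),\qquad J=\frac{\rho^2e^{2\ell}}{K}.
\]
In particular $f_p\in W^{1,1}_{loc}(\C)$. The area element is $2\pi e^{-2\ell}d\ell$. So, as $\ell\to\infty$, the densities of $e^{pK}$, $J$ and $|Df_p|^2$ with respect to $d\ell$ are comparable to
\[
e^{-2\sqrt\ell},\qquad \ell^{-p-1},\qquad \ell^{-p},
\]
respectively. The first two are integrable, so $f_p$ has finite distortion and satisfies \eqref{hyp}. Both $\log(e+|Df_p|)$ and $\log(e+J)$ are comparable to $\ell$. Hence at $\beta=p$ the integrals in \eqref{concD} and \eqref{concJ} diverge like $\int^\infty d\ell/\ell$. A translation places the singularity in any given domain.
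\end{proof}

\section{Borderline Estimates}\label{sec:border}

The area distortion bound of \cite[Theorem 5.1]{AGRS} holds with every exponent $\beta<p$, and the case $\beta=p$ is left open there. Theorem \ref{tail} settles it.

\begin{corollary}\label{area}
Under the hypotheses of Theorem \ref{main}, for each compact $X\subset\Omega$ there is a constant $C$ such that
\[
\int_EJ(z,f)\le C\log^{-p}\Bigl(e+\frac1{|E|}\Bigr)
\]
for all measurable $E\subset X$ of positive measure.
\end{corollary}

\begin{proof}
By \eqref{taileq}, $\int_EJ\le t^2|E|+C\log^{-p}(e+t)$. Take $t=|E|^{-1/4}$.
\end{proof}

The continuous representative of such a map sends null sets to null sets \cite{KKM}, so the same bound holds for $|f(E)|$.

Hirviniemi, Prause and Saksman \cite{HPS} proved \eqref{hps1} below with the exponent $1+3p+\varepsilon$ in place of $1+\varepsilon$. For $p=1$ they proved \eqref{hps2} with the exponent $4+\varepsilon$. They reached $1+\varepsilon$ in both statements for radial maps, and conjectured that radial symmetry is unnecessary.

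\begin{corollary}
Under the hypotheses of Theorem \ref{main}, for every $\varepsilon>0$,
\begin{align}
\frac{|Df|^2\log^{p-1}(e+|Df|)}{\bigl(\log\log(10+|Df|)\bigr)^{1+\varepsilon}}&\in L^1_{loc}(\Omega),\label{hps1}\\
\frac{|Df|^2K^{p-1}}{\log^{1+\varepsilon}(e+K)}&\in L^1_{loc}(\Omega).\label{hps2}
\end{align}
\end{corollary}

\begin{proof}
Let $X$, $\nu$ and $Y$ be as in Section \ref{sec:opt}. If $Z\ge1$ satisfies $\nu\{Z>y\}\le Cy^{-p}$ for $y>0$, then summing over the sets $\{2^{j-1}\le Z<2^j\}$ gives
\[
\int_X\frac{J\,Z^p}{\log^{1+\varepsilon}(e+Z)}\le C\sum_{j\ge1}j^{-1-\varepsilon}<\infty .
\]
By \eqref{weak} we may take $Z=Y$, and then \eqref{point} with $\beta=p$ gives \eqref{hps1}. Since $|X\cap\{K>y\}|\le Ce^{-py}$, Corollary \ref{area} allows us to take $Z=K$ as well. This gives \eqref{hps2}.
\end{proof}

The map $f_p$ shows that the rates in Theorem \ref{tail} and Corollary \ref{area} are exact, and that \eqref{hps1} and \eqref{hps2} fail for $\varepsilon=0$.

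\end{document}
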